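# Strongly Polynomial Joint Uplink Base Station Association and Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Max-min fair base station (BS) association and beamforming in an uplink SIMO network is known to be solvable in polynomial time, but the known operation counts grow with the channel data. We remove this dependence. For $K$ users and $N$ BSs with $M$ antennas each, we compute a solution within a factor $1-\epsilon$ of the global optimum in $\mathrm{poly}(K,N,M,\log(1/\epsilon))$ operations, whatever the channels, noise levels and power budgets. Besides arithmetic, the algorithm only takes integer parts, reads binary exponents and forms powers of two. With arithmetic alone, we show that the optimal dependence on the dynamic range $\kappa$ of the network is $\Theta(\log\log\kappa)$. We also settle the questions left open by Liu, Sun, Luo and Li. Their normalized fixed point (NFP) algorithm is not a polynomial time algorithm, and the problem becomes NP-hard, even to approximate, once users have two antennas.

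## I. Introduction

In a dense cellular network, a user is usually heard by several base stations (BSs). Which one should serve it depends on the powers and beamformers of the whole network, so these variables are best designed together. For prescribed signal to interference plus noise ratio (SINR) targets in the uplink (UL), fixed point methods were developed in [2]–[4] and extended to receive beamforming in [5].

Under the max-min fairness criterion, the downlink problem is NP-hard [6]. So is MIMO transceiver design with a fixed association [7], while the SIMO problem with a fixed association is polynomial time solvable [8]. Liu, Sun, Luo and Li [1] proved that the joint UL problem is polynomial time solvable for SISO and SIMO networks. They run a binary search over linear programs (LPs) or semidefinite programs (SDPs), whose cost depends on the encoding length of the data. They also proposed the NFP algorithm and gave it a pseudo-polynomial bound. Geometric convergence of related iterations is studied further in [9].

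Several recent results bear on this problem.

- Dadush and Ramachandran [10] gave a strongly polynomial algorithm, with $\log(1/\epsilon)$ convergence, for frame scaling. This is closely related to meeting SINR targets at one BS. Their analysis uses the fact that leverage scores have a constant sum, which fails when each user takes the best of several BSs.
- OpenAI [11] gave a strongly polynomial algorithm for LP. It covers each SISO subproblem of [1], but not the binary search or the SDPs.
- The same work yields a polynomial time algorithm for fixed points of $\ell_\infty$-nonexpansive maps [12], [13]. Applied directly to logarithmic powers, it gives a bound that is polynomial in the network size, $\log(1/\epsilon)$ and $\log\log\kappa$, where $\kappa$ is the dynamic range defined in (2). This is the best bound we know how to obtain directly from earlier work.

It has thus remained open whether the dependence on the data can be removed. In addition, [1] asks whether NFP is a polynomial time algorithm, and lists the UL MISO and MIMO problems as unresolved. Our contributions are as follows.

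1. Our main result, Theorem 3, solves the SIMO problem to relative accuracy $\epsilon$ with an operation count that does not depend on the data. On rational input, all numbers keep polynomial length. With arithmetic operations alone, the count is multiplied by $O(\log\log\kappa)$.
2. This factor is necessary, already for two users and two single-antenna BSs (Theorem 2).
3. The NFP algorithm can take exponentially many iterations (Theorem 1).
4. With two antennas per user, the problem is NP-hard to approximate within $2^{K^c}$ for every constant $c$ (Theorem 4).

Theorem 3 uses the fixed point algorithm of [11] as a subroutine, together with the weight compression of Frank and Tardos [14]. Lu, Xiao and Fang [13] combined these two tools for games: they compress the rewards, solve the compressed problem, and transfer an LP basis back. We borrow that scheme. It needs an explicit list of weights, whereas the weights of a SIMO network are the logarithms of exponentially many minors. Our new step is to discover weights only when a compressed solution fails, and to prove that this happens at most $2NMK$ times.

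**Table I. Complexity of the joint UL problem under max-min fairness**

| Network | Status in [1] | This paper |
|---|---|---|
| SISO, SIMO | Polynomial, count depends on the data | Count independent of the data (Theorem 3) |
| MISO, MIMO | Unknown | NP-hard to approximate (Theorem 4) |

Section II gives the model. Section III proves two lower bounds for SISO networks. Section IV proves the main theorem, and Section V treats users with several antennas. Section VI concludes. Three lemmas are proved in the appendices.

## II. System Overview

There are $K$ single-antenna users and $N$ BSs. By adding antennas with zero channels, we may assume that every BS has $M$ antennas. Let $h_{nk}\in\mathbb C^M$ be the channel from user $k$ to BS $n$, let $\sigma_n^2>0$ be the noise power, and let $\bar p_k>0$ be the power budget. If user $k$ has power $p_k$ and is served by BS $a_k$ with receiver $u_k\ne0$, then

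$$
\mathrm{SINR}_k=\frac{p_k|u_k^Hh_{a_kk}|^2}{\sigma_{a_k}^2\|u_k\|^2+\sum_{j\ne k}p_j|u_k^Hh_{a_kj}|^2}.
$$

The scale of $u_k$ is irrelevant. The problem is

$$
\text{(P)}:\quad \max_{p,\,a,\,u}\ \min_k\ \mathrm{SINR}_k\quad\text{s.t.}\quad 0\le p_k\le\bar p_k,\quad a_k\in\{1,\dots,N\}. \tag{1}
$$

Let $\gamma^*$ be its optimal value, which is irrational in general. A feasible point is *$\epsilon$-optimal* if its minimum SINR is at least $(1-\epsilon)\gamma^*$. We take $0<\epsilon\le1/2$, and $\log$ has base two.

Replacing $h_{nk}$ by $\sqrt{\bar p_k}\,h_{nk}/\sigma_n$, we assume $\sigma_n=\bar p_k=1$ unless stated otherwise. Our algorithm uses the normalized channels only through the matrices $h_{nk}h_{nk}^H$, so this step needs no square roots. Put $\mathrm{SNR}_k=\max_n\|h_{nk}\|^2$. We assume $\mathrm{SNR}_k>0$ for all $k$, since otherwise $\gamma^*=0$. The *dynamic range* is

$$
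\kappa=\max\Big\{4,\ \max_k\mathrm{SNR}_k,\ \frac{1+K\max_k\mathrm{SNR}_k}{\min_k\mathrm{SNR}_k}\Big\}. \tag{2}
$$

We treat the noise as $M$ further interferers. Let $L=K+M$, let $h_{n,K+i}$ be the $i$th unit vector, and let $J_k=\{1,\dots,L\}\setminus\{k\}$. For a positive vector $q=(q_j)_{j\in J_k}$, define

$$
S_k^n(q)=h_{nk}^H\Big(\sum_{j\in J_k}q_jh_{nj}h_{nj}^H\Big)^{-1}h_{nk},\qquad S_k(q)=\max_nS_k^n(q).
$$

These functions are nonincreasing in each coordinate and homogeneous of degree $-1$.

Let $\hat p$ be $p$ with $M$ ones appended. For fixed $p>0$, the MMSE receiver is optimal, and the best SINR of user $k$ over all BSs and receivers is

$$
\Gamma_k(p)=p_kS_k(\hat p)=S_k(\hat p/p_k).
$$

Here only the coordinates in $J_k$ are used. The best BS and receiver are found by matrix inversion, so it suffices to find $p$. We certify optimality by a standard Collatz–Wielandt bound.

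**Lemma 1.** If $p>0$ and $\max_kp_k=1$, then $\min_k\Gamma_k(p)\le\gamma^*\le\max_k\Gamma_k(p)$.

*Proof.* The first inequality holds because $p$ is feasible. Let $p'>0$ be feasible, and let $\theta=\min_jp'_j/p_j$ be attained at $k$. Then $\theta\le1$, so $\hat p'\ge\theta\hat p$. Hence $\Gamma_k(p')\le\theta p_kS_k(\theta\hat p)=\Gamma_k(p)$. ∎

*Arithmetic operations* are $+,-,\times,\div$ and comparison of real numbers. *Scaling operations* are $z\mapsto\lfloor\log z\rfloor$, $d\mapsto\lfloor d\rfloor$ and $d\mapsto2^{\lfloor d\rfloor}$. Each has unit cost, as does a bit operation.

## III. Joint BS Association and Power Control for UL SISO Cellular Networks

In this section $M=1$ and $g_{nk}=|h_{nk}|^2$. Two users are enough to show the limits of the NFP algorithm, and of arithmetic algorithms in general.

### A. The Normalized Fixed Point Algorithm Is Not Polynomial

With unit noise and budgets, the NFP algorithm of [1] is

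$$
p(t+1)=\frac{T(p(t))}{\max_kT_k(p(t))},\qquad T_k(p)=\min_n\frac{1+\sum_{j\ne k}g_{nj}p_j}{g_{nk}}.
$$

**Theorem 1.** For every integer $g\ge4$ there is a network with $K=N=2$ and input length $O(\log g)$ with the following property. From $p(0)=(1,z)$ with $0<z\le1/2$, NFP needs at least $g\ln(1/(2\epsilon))$ iterations to reach an $\epsilon$-optimal point. The same holds with probability at least $1/8$ when $p(0)$ is uniform on $(0,1]^2$.

*Proof.* Take $g_{11}=g_{22}=2g$ and $g_{12}=g_{21}=g$. Then

$$
T(p)=\frac{1}{2g}\,(1+gp_2,\ 1+gp_1).
$$

Lemma 1 at $p=(1,1)$ gives $\gamma^*=2g/(1+g)$.

If the two powers are $1$ and $z\le1$, the minimum SINR is $z\gamma^*$, and the next powers are $1$ and $(1+gz)/(1+g)$. So the smaller power $z_t$ satisfies

$$
1-z_t=(1-z_0)\Big(\frac g{1+g}\Big)^t\ge\tfrac12e^{-t/g}.
$$

Since $\epsilon$-optimality requires $1-z_t\le\epsilon$, the first claim follows.

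With probability $1/8$, a uniform starting point has one coordinate at least $3/4$ and the other at most $1/4$. Such a point is not $1/2$-optimal, and one iteration gives $z_1\le(1+g/4)/(1+3g/4)\le1/2$. ∎

On this family, the pseudo-polynomial bound of [1, Remark 1] is therefore tight up to a constant factor.

### B. A Lower Bound for Arithmetic Algorithms

The next result reduces (P) to approximating a square root. The $\log\log$ barrier for square roots is known [15]. We include a direct proof for the model used here.

**Theorem 2.** Suppose a deterministic algorithm uses only arithmetic operations and real constants, and returns a $1/2$-optimal point for every SISO network with $K=N=2$ and $\kappa\le X$. Then it performs $\Omega(\log\log X)$ operations in the worst case.

*Proof.* Take unit noise, $g_{11}=g_{12}=g_{22}=1$, $g_{21}=0$, and budgets $\bar p_1=\bar p_2=s\in[1,X]$, where $X\ge4$. Then $\kappa\le X$. The best SINRs of the two users are $p_1/(1+p_2)$ and $p_2$. The point $(s,\sqrt s)$ shows that $\gamma^*\ge\sqrt s/2$. Hence every $1/2$-optimal point satisfies

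$$
\sqrt s/4\le p_2\le4\sqrt s. \tag{3}
$$

Suppose $t$ operations always suffice. The computation tree on input $s$ has at most $3^{t+1}$ nodes. Each node computes, or tests the sign of, a rational function of $s$ whose numerator and denominator have degree at most $2^t$. Those functions that are not identically zero have at most $Z=6^{t+1}$ complex zeros and poles in total, counted with multiplicity.

Assume $\log X>12+Z(12+2\log(4Z))$. We can then choose $[y,2^{12}y]\subseteq[1,X]$ so that every such zero or pole has modulus at most $y/(4Z)$ or at least $4Z\cdot2^{12}y$. Indeed, each one excludes an interval of values of $\log y$ of length $12+2\log(4Z)$.

On $[y,2^{12}y]$ the algorithm follows a single path. Factoring its output gives $p_2(s)=Cs^e\pi(s)$, where $e$ is an integer and $\pi$ is a product of at most $Z$ factors $(1-\zeta/s)^{\pm1}$ or $(1-s/\zeta)^{\pm1}$. By the choice of $y$, we have $3/4\le|\pi(s)|\le4/3$. Thus

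$$
p_2(2^{12}y)/p_2(y)\in[2^{12e-1},2^{12e+1}].
$$

By (3), this ratio lies in $[2^2,2^{10}]$, which is impossible for an integer $e$. So $\log X\le2^{O(t)}$. ∎

## IV. Joint BS Association and Beamforming for UL SIMO Cellular Networks

### A. Strongly Polynomial Time Solvability

**Theorem 3.** There is a deterministic algorithm that finds an $\epsilon$-optimal solution of (P), for arbitrary real and complex data, with the following guarantees.

1. It uses $\mathrm{poly}(K,N,M,\log(1/\epsilon))$ arithmetic and scaling operations.
2. On rational input, every intermediate number has bit length polynomial in the input length and $\log(1/\epsilon)$.
3. Without scaling operations, it can be run in $\mathrm{poly}(K,N,M,\log(1/\epsilon))\cdot\log\log\kappa$ arithmetic operations.

Part 2 shows that the algorithm also runs in polynomial time on a Turing machine, so the theorem contains the solvability results of [1]. By Theorem 2, part 1 is false without scaling operations, and the dependence on $\kappa$ in part 3 is optimal.

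We use the following result of [11], in the form proved in [13, Lemma 4]. See also [12, Theorem 4.1].

**Proposition 1.** Let $f:[-1,1]^d\to[-1,1]^d$ be nonexpansive in $\|\cdot\|_\infty$. Suppose an oracle returns $f$ at any dyadic point to any requested number of bits. Then a deterministic algorithm finds a dyadic $x$ with $\|f(x)-x\|_\infty\le2^{-b}$ in bit time polynomial in $d$ and $b$. The lengths of all queries and the requested accuracies are also polynomial.

In the rest of this section, *polynomial* means polynomial in $K,N,M,\log(1/\epsilon)$. A rational number is *short* if its bit length is polynomial. We may assume that $\epsilon$ is a power of $1/2$. Set

$$
\begin{aligned}
&m=2NMK,\qquad \alpha=\frac{\epsilon}{4L},\qquad \delta=\frac{\alpha}{16},\qquad E_0=2L+5+\lceil\log(1/\alpha)\rceil,\\
&D=2\big(2M(m+1)\big)^m,\qquad E=(m+1)D(E_0+2+4M^2),\\
&Q=\lceil(E+3D)/\delta\rceil,\qquad R=\lfloor\log\kappa\rfloor+2.
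\end{aligned}
$$

All of these except $R$ are short.

Fix a polynomial $P$ of degree $O(\log(1/\delta))$, with short nonnegative coefficients, such that $P(0)=1$ and $2^{s-\delta}\le P(s)\le2^s$ on $[0,1]$. A truncated Taylor series of $e^{cs}$, with rational $c$ slightly below $\ln2$, will do. Define $\mathrm{Exp}(d)=2^{\lfloor d\rfloor}P(d-\lfloor d\rfloor)$. Then

$$
\mathrm{Exp}\text{ is nondecreasing},\qquad \mathrm{Exp}(0)=1,\qquad 2^{d-\delta}\le\mathrm{Exp}(d)\le2^d. \tag{4}
$$

The algorithm restricts logarithmic interference levels to a grid, which is fine in some places and has long gaps elsewhere. Shrinking the gaps gives a fixed point problem on short numbers. Its solution either yields an $\epsilon$-optimal point or reveals a place where the grid must be refined.

### B. Thresholds of the SINR

A *threshold* is a number $\log(|\Delta|^2/|\Delta'|^2)$, where $\Delta$ and $\Delta'$ are nonzero $M\times M$ minors of $[h_{n1},\dots,h_{nL}]$ for some $n$. The first lemma shows that a noticeable change of $S_k$ near the level $1$ always occurs close to a threshold.

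**Lemma 2.** Let $0<q^-\le q^+$ satisfy $S_k(q^-)\ge1>S_k(q^+)$ and $S_k(q^-)-S_k(q^+)>\epsilon/4$. In polynomially many arithmetic operations, one can find $j\in J_k$ and $z\in(q_j^-,q_j^+)$ such that

- $\log(q_j^+/q_j^-)\ge\alpha/2$, and
- $\lfloor\log z\rfloor$ is within $E_0$ of a threshold.

*Proof.* See Appendix A. ∎

There can be exponentially many thresholds, but they all depend on the same $m$ real parameters. The next lemma is a quantitative version of the principle behind Abhyankar's inequality [16], that the rational rank of a valuation is bounded by the transcendence degree.

**Lemma 3.** If each of $t_1,\dots,t_{m+1}$ is within $E_0$ of a threshold, then there are integers $c_i$, not all zero, with $|c_i|\le D$ and $|\sum_ic_it_i|\le E$.

*Proof.* See Appendix B. ∎

### C. A Compressed Fixed Point Problem

We build the grid from the decomposition of Frank and Tardos [14].

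**Lemma 4.** Let $w\in\mathbb R^r$ be nonzero, with $r\le m+2$. In polynomially many arithmetic operations, one can construct a description of finite sets $\Lambda\subset\mathbb R$ and $\Lambda'\subset\mathbb Q$, and of a bijection $\varphi:\Lambda'\to\Lambda$. Both sets are symmetric about $0$ and contain $0$, and the following hold.

- **(a)** $\Lambda$ contains $(\sum_ic_iw_i)/c$ for all integers with $|c_i|\le Q$ and $1\le c\le Q$.
- **(b)** Let $a_1,\dots,a_{K+2}\in\Lambda'$, and let $c_i$ be integers with $|c_i|\le3^{K+1}$. Then $\sum_ic_ia_i$ and $\sum_ic_i\varphi(a_i)$ have the same sign in $\{-,0,+\}$. The first sum is zero or has absolute value at least $10$.
- **(c)** The elements of $\Lambda'$ are short, and each $\varphi^{-1}(w_i)$ is computed. Given a short $y\in[\min\Lambda',\max\Lambda']$, polynomially many operations find the largest element of $\Lambda'$ that is $\le y$, the smallest that is $\ge y$, and their images under $\varphi$.

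*Proof.* See Appendix C. ∎

We always take $w=(\delta,R,t_1,t_2,\dots)$, and we write $R'=\varphi^{-1}(R)$. By (a) and (b), $\varphi$ is increasing and odd, distinct points of $\Lambda'$ are at least $10$ apart, $R'\ge10$, and $\varphi(\pm4R')=\pm4R$.

For $x\in\mathbb R^K$, let $\tilde x\in\mathbb R^L$ be $x$ with $M$ copies of $\max_ix_i$ appended. This makes the noise scale with the largest power, a standard device in nonlinear Perron–Frobenius treatments of power control (see, e.g., [17]).

**Lemma 5.** In polynomially many operations, one can find short $x'\in\mathbb Q^K$ and $\lambda'\in\mathbb Q$ with $\max_kx'_k=0$, and points $a_{kj}<b_{kj}$ of $\Lambda'\cap[-4R',4R']$ for $1\le k\le K$ and $j\in J_k$, such that:

- **(i)** $a_{kj}\le\tilde x'_j-x'_k+\lambda'\le b_{kj}$;
- **(ii)** at most one point of $\Lambda'$ lies strictly between $a_{kj}$ and $b_{kj}$;
- **(iii)** the vectors $q_k^-=(\mathrm{Exp}\,\varphi(a_{kj}))_{j\in J_k}$ and $q_k^+=(\mathrm{Exp}\,\varphi(b_{kj}))_{j\in J_k}$ satisfy $S_k(q_k^-)\ge1>S_k(q_k^+)$.

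*Proof.* For real $y$, clip $y$ to $[-4R',4R']$, round it down to $\Lambda'$, and apply $\varphi$. Call the result $\psi(y)$. The function $\psi$ is nondecreasing. Define

$$
\Phi_k(x)=\inf\Big\{\xi\in\mathbb R:\ S_k\big((\mathrm{Exp}\,\psi(\tilde x_j-\xi))_{j\in J_k}\big)\ge1\Big\}.
$$

If the condition in braces holds at $\xi$, it holds at every larger value.

For $\xi\ge\max_ix_i+R'$, every argument of $S_k$ is at most $2^{-R}$. Then

$$
S_k\ge\frac{2^R\,\mathrm{SNR}_k}{1+K\max_i\mathrm{SNR}_i}\ge1.
$$

For $\xi\le\max_ix_i-R'$, the $M$ noise arguments are at least $2^{R-\delta}$. Then $S_k\le2^{\delta-R}\,\mathrm{SNR}_k<1$. Both estimates use $2^R\ge2\kappa$. Hence

$$
|\Phi_k(x)-\max_ix_i|\le R'. \tag{5}
$$

The map $\Phi=(\Phi_1,\dots,\Phi_K)$ is monotone and satisfies $\Phi(x+c\mathbf 1)=\Phi(x)+c\mathbf 1$. It is therefore $\ell_\infty$-nonexpansive. By (5) and Lemma 4(c), bisection on $\xi$ evaluates it at a short point to polynomially many bits in polynomially many operations.

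Let $\nu=1/(4R')$ and $B=R'/\nu$. By (5), $(1-\nu)\Phi$ maps $[-B,B]^K$ into itself. Since $B$ is short, Proposition 1, after rescaling the cube, gives a short $x$ with $\|x-(1-\nu)\Phi(x)\|_\infty\le1/4$. Using (5) again,

$$
|\Phi_k(x)-x_k-\nu\max_ix_i|\le\tfrac14+\nu R'=\tfrac12.
$$

Put $x'=x-(\max_ix_i)\mathbf 1$ and $\lambda'=-\nu\max_ix_i$. Then

$$
|\Phi_k(x')-(x'_k-\lambda')|\le\tfrac12\qquad\text{for all }k. \tag{6}
$$

By (5) and (6), $|x'_k-\lambda'|\le R'+\frac12$ for all $k$. Since some $x'_k$ is zero, all $x'_j$ lie in $[-2R'-1,0]$. So the numbers $y_{kj}=\tilde x'_j-x'_k+\lambda'$ satisfy $|y_{kj}|\le3R'+\frac32\le4R'-1$.

Let $a_{kj}$ be the largest point of $\Lambda'$ that is $\le y_{kj}-1$, and let $b_{kj}$ be the smallest that is $\ge y_{kj}+1$. Then (i) holds. Property (ii) follows because points of $\Lambda'$ are at least $10$ apart.

By (6), the condition defining $\Phi_k(x')$ holds at $\xi=x'_k-\lambda'+1$ and fails at $\xi=x'_k-\lambda'-1$. Since $\psi(y_{kj}-1)=\varphi(a_{kj})$ and $\psi(y_{kj}+1)\le\varphi(b_{kj})$, this gives (iii). ∎

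### D. An Adaptive Compression Algorithm

Given the output of Lemma 5, choose $k_0$ with $x'_{k_0}=0$. Consider the following linear system in $(x,\lambda)\in\mathbb R^{K+1}$, in which $x_j$ stands for $0$ when $j>K$:

$$
\varphi(a_{kj})\le x_j-x_k+\lambda\le\varphi(b_{kj}),\qquad x_k\le0,\qquad x_{k_0}=0\qquad(1\le k\le K,\ j\in J_k). \tag{7}
$$

The algorithm is given in Table II.

**Table II. Adaptive compression algorithm for UL SIMO networks**

> Initialization: $w=(\delta,R)$.
>
> 1. Construct $\Lambda,\Lambda',\varphi$ from $w$ by Lemma 4.
> 2. Compute $a_{kj}$, $b_{kj}$ and $q_k^\pm$ by Lemma 5.
> 3. If $S_k(q_k^-)-S_k(q_k^+)>\epsilon/4$ for some $k$, compute $z$ by Lemma 2, append $\lfloor\log z\rfloor$ to $w$, and return to step 1.
> 4. Otherwise solve (7). Output the normalized powers $p_k=\mathrm{Exp}(x_k)$, with the best BS and the MMSE receiver for each user.

*Proof of Theorem 3.* We bound the number of rounds, solve (7), prove optimality, and count operations.

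*Number of rounds.* Suppose $w=(\delta,R,t_1,\dots,t_l)$ and step 3 produces $t=\lfloor\log z\rfloor$ from the indices $k,j$. We claim that there are no integers $c,c_1,\dots,c_l$ with

$$
1\le c\le D,\qquad |c_i|\le D,\qquad \Big|ct+\sum_ic_it_i\Big|\le E. \tag{8}
$$

Assume that there are. By Lemma 4(a), $\Lambda$ contains the points $(e\delta-\sum_ic_it_i)/c$ for all integers $|e|\le Q$. They form a progression with step at most $\delta$. Since $Q\delta-E\ge3c$, the progression extends over all of $[t-3,t+3]$.

Let $I=[\varphi(a_{kj}),\varphi(b_{kj})]$. By Lemma 2 and (4), $I$ has length at least $\alpha/2-\delta=7\delta$. It also has a point within $\delta$ of $\log z$, hence within $1+\delta$ of $t$. As $7\delta\le1$, the set $I\cap[t-3,t+3]$ contains an interval of length $7\delta$. So the interior of $I$ contains at least two points of $\Lambda$. This contradicts Lemma 5(ii), because $\varphi$ is an increasing bijection. The claim follows.

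Now suppose that step 3 produces $m+1$ numbers $t_1,\dots,t_{m+1}$. By Lemma 2, each is within $E_0$ of a threshold, so Lemma 3 gives a nontrivial relation among them. Take its last nonzero coefficient, and change all signs if that coefficient is negative. This gives (8) for the round in which the corresponding number was produced, a contradiction. Hence step 4 is reached within $m+1$ rounds, and $w$ never has more than $m+2$ entries.

*Solving (7).* Write (7) as $Gv\le\beta$, where $v=(x,\lambda)$ and all entries of $\beta$ lie in $\Lambda$. Each row of $G$ has at most three nonzero entries, all equal to $\pm1$. So every minor of $G$ has absolute value at most $3^{K+1}$.

Let $\beta'=\varphi^{-1}(\beta)$, taken entrywise. The polyhedron $\{v:Gv\le\beta'\}$ contains $(x',\lambda')$ by Lemma 5(i). It is bounded, because the rows with $j>K$ bound every $\lambda-x_k$, and $x_{k_0}=0$. Its data are short, so polynomial time LP [18] finds a set $\mathcal B$ of $K+1$ independent rows such that $G_{\mathcal B}^{-1}\beta'_{\mathcal B}$ is a vertex.

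For each row $i$, Cramer's rule expresses

$$
|\det G_{\mathcal B}|\,\big(\beta'_i-G_iG_{\mathcal B}^{-1}\beta'_{\mathcal B}\big)\ \ge0
$$

as a combination of $K+2$ elements of $\Lambda'$ whose coefficients are, up to sign, minors of $G$. By Lemma 4(b), the same combination with $\beta$ in place of $\beta'$ is nonnegative. Thus $G_{\mathcal B}^{-1}\beta_{\mathcal B}$ solves (7).

*Optimality.* By (4) and (7), $0<p_k\le1$ and $p_{k_0}=1$. They also give, on the coordinates in $J_k$,

$$
2^{-\delta}q_k^-\le2^\lambda\hat p/p_k\le2^{2\delta}q_k^+.
$$

In step 4, Lemma 5(iii) and the test in step 3 give $S_k(q_k^+)\ge1-\epsilon/4$ and $S_k(q_k^-)\le1+\epsilon/4$. Since $S_k(2^\lambda\hat p/p_k)=2^{-\lambda}\Gamma_k(p)$, we obtain

$$
2^{-2\delta}(1-\epsilon/4)\le2^{-\lambda}\Gamma_k(p)\le2^\delta(1+\epsilon/4)\qquad\text{for all }k.
$$

By Lemma 1,

$$
\frac{\min_k\Gamma_k(p)}{\gamma^*}\ge2^{-3\delta}\,\frac{1-\epsilon/4}{1+\epsilon/4}\ge(1-3\delta)(1-\epsilon/2)\ge1-\epsilon.
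$$

*Operation count.* There are at most $m+1$ rounds, each with polynomially many operations. This proves part 1.

The only numbers carried between rounds, apart from the data and the fixed parameters, are the integers $t_i$. They satisfy $|t_i|\le4R+2$. By Appendix C, every element of $\Lambda$ is a linear form in $w$ with short coefficients. Every argument of $\mathrm{Exp}$ is such a form and has absolute value at most $8R$; for the $x_k$, this bound follows from (7).

On rational input, $R$ is polynomially bounded in the input length, so all values of $\mathrm{Exp}$ have length polynomial in the input length and $\log(1/\epsilon)$. The remaining computations are on short numbers, or are Gaussian eliminations and fixed rational formulas in these values and the data. This proves part 2.

Finally, every scaling operation involves an exponent of absolute value $O(R)$. Repeated squaring and bisection simulate it with $O(\log R)=O(\log\log\kappa)$ arithmetic operations. This proves part 3. ∎

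**Remark 1.** The proof of part 1 uses only (4) and the fact that $\lfloor\log z\rfloor$ is within $1$ of $\log z$. It therefore also holds on a real-number machine that has exact $\log z$ and $2^d$ in place of the scaling operations, and no floor function.

**Remark 2.** The polynomial in Theorem 3 has high degree, mainly because of Proposition 1. We make no claim of practical speed.

## V. Joint BS Association and Beamforming for UL MISO and MIMO Cellular Networks

Suppose now that user $k$ has two antennas and chooses a transmit vector $v_k\in\mathbb C^2$ with $\|v_k\|\le1$. Each BS has one antenna and unit noise. With channels $h_{nk}\in\mathbb C^2$,

$$
\mathrm{SINR}_k=\frac{|h_{a_kk}^Hv_k|^2}{1+\sum_{j\ne k}|h_{a_kj}^Hv_j|^2}.
$$

For a fixed association, the max-min problem is polynomial time solvable (see [1, Table I]). Optimizing the association makes it hard.

**Theorem 4.** For every positive integer $c$, it is NP-hard to approximate the optimal minimum SINR of the joint UL MISO problem within a factor $2^{K^c}$. The same holds for any fixed number of antennas that is at least two at each user and at least one at each BS.

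*Proof.* We reduce from 3SAT. Create one user for each variable and one for each clause, and let $\beta=2^{K^c}$. Let $e_1,e_2$ be the unit vectors of $\mathbb C^2$. The BSs and the nonzero channels are as follows.

- Variable $i$ has BSs $(i,+)$ and $(i,-)$. User $i$ reaches them with channels $\beta^3e_1$ and $\beta^3e_2$, respectively.
- Clause $C$ has BSs $(C,1),(C,2),(C,3)$. User $C$ reaches each of them with channel $\beta^3e_1$.
- If the $l$th literal of $C$ is $x_i$, user $i$ reaches $(C,l)$ with channel $\beta^2e_2$. If it is $\neg x_i$, the channel is $\beta^2e_1$.

The construction has polynomial size.

Suppose the formula has a satisfying assignment. Give user $i$ the vector $e_1$ and BS $(i,+)$ if $x_i$ is true, and the vector $e_2$ and BS $(i,-)$ otherwise. Give user $C$ the vector $e_1$ and the BS of a true literal. No user suffers interference, so every SINR equals $\beta^6$.

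Conversely, suppose every SINR exceeds $\beta^4$. User $i$ has SINR at most $\beta^4$ at any clause BS, so it is served by $(i,+)$ or $(i,-)$. In the first case $|v_{i,1}|^2>\beta^{-2}$, and we set $x_i$ true. In the second case $|v_{i,2}|^2>\beta^{-2}$, and we set $x_i$ false.

User $C$ must be served by some $(C,l)$. If the $l$th literal of $C$ were false, the interference at that BS would exceed $\beta^4\beta^{-2}=\beta^2$. This would give $\mathrm{SINR}_C<\beta^4$. Hence every clause is satisfied.

The optimal value is thus $\beta^6$ for satisfiable formulas and at most $\beta^4$ otherwise. An approximation within a factor $\beta$ separates the two cases. Extra antennas with zero channels change nothing. ∎

## VI. Conclusions

For single-antenna users, joint UL association, power control and beamforming can be solved to relative accuracy $\epsilon$ in a number of operations that depends only on the network size and $\log(1/\epsilon)$. If only arithmetic is allowed, a factor $\log\log\kappa$ is both necessary and sufficient. The NFP algorithm does not run in polynomial time, and a second antenna at each user makes the problem NP-hard to approximate.

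Our guarantee concerns $\epsilon$-optimal solutions. We do not know whether an exactly optimal association can be found in strongly polynomial time.

## Appendix A. Proof of Lemma 2

Move from $q^-$ to $q^+$ by raising one coordinate at a time, and clip the successive values of $S_k$ to $[1/2,2]$. By the hypotheses, the clipped values fall by at least $\epsilon/4$ in total. So they fall by at least $\alpha$ in some step, say the one that raises coordinate $j$.

Let $v\in[1/2,2]$ be the mean of the two clipped values in this step, and let $n$ attain the maximum in $S_k$ just before it. Let $f(z)$ be the value of $S_k^n$ when coordinate $j$ equals $z$ and the others are as in this step. Then

$$
f(q_j^-)\ge v+\alpha/2,\qquad 0<f(q_j^+)\le v-\alpha/2. \tag{9}
$$

Monotonicity and homogeneity give

$$
q_j^+/q_j^-\ge f(q_j^-)/f(q_j^+)\ge1+\alpha/2.
$$

Since $\log(1+s)\ge s$ on $[0,1]$, the first assertion follows.

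By the Sherman–Morrison formula, $f$ is a linear-fractional function. Solving one linear equation therefore gives $z\in(q_j^-,q_j^+)$ with $f(z)=v$. Let $q$ be the current vector with $q_j=z$, and put

$$
A=\sum_{i\in J_k}q_ih_{ni}h_{ni}^H,\qquad \ell=z\,h_{nj}^HA^{-1}h_{nj}\in[0,1],\qquad \tau=z\,|h_{nk}^HA^{-1}h_{nj}|^2.
$$

The same formula gives

$$
f((1+u)z)=v-\frac{\tau u}{1+u\ell}\qquad(u>-1).
$$

The second inequality in (9) corresponds to some $u>0$ and yields $\tau\ge\alpha\ell/2$. The first corresponds to some $u\in(-1,0)$ and yields $\tau\ge\alpha(1-\ell)/2$. Hence $\tau\ge\alpha/4$.

For $U\subseteq J_k$ with $|U|=M-1$, write $q^U=\prod_{l\in U}q_l$ and $\Delta_{U,i}=\det[(h_{nl})_{l\in U},\,h_{ni}]$. Apply the Cauchy–Binet formula to $\det(A+s\,h_{ni}h_{ni'}^H)$ and compare the coefficients of $s$. This gives

$$
h_{ni'}^HA^{-1}h_{ni}=\frac1{\det A}\sum_Uq^U\Delta_{U,i}\overline{\Delta_{U,i'}}. \tag{10}
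$$

Define

$$
X_U=\frac{q^U|\Delta_{U,k}|^2}{\det A},\qquad Y_U=\frac{z\,q^U|\Delta_{U,j}|^2}{\det A}.
$$

Taking $(i,i')=(k,k)$, $(j,j)$ and $(j,k)$ in (10), we get

$$
\sum_UX_U=v\le2,\qquad \sum_UY_U=\ell\le1,\qquad \sum_U\sqrt{X_UY_U}\ge\sqrt\tau.
$$

There are at most $2^L$ sets $U$, so one of them has $X_UY_U\ge4^{-L-1}\alpha$. For this set both minors are nonzero, and $X_U\le2$ and $Y_U\le1$ imply

$$
4^{-L-2}\alpha\le\frac{Y_U}{X_U}=z\,\frac{|\Delta_{U,j}|^2}{|\Delta_{U,k}|^2}\le\frac{4^{L+1}}\alpha.
$$

So $\log z$ is within $2L+4+\log(1/\alpha)$ of a threshold, and $\lfloor\log z\rfloor$ is within $E_0$ of it. The algorithm does not need to find $U$. ∎

## Appendix B. Proof of Lemma 3

Regard the real and imaginary parts of the normalized channels as $m$ variables. The squared modulus of a minor is an integer polynomial in them, of degree at most $2M$. The absolute values of its coefficients sum to at most $(M!\,2^M)^2\le2^{4M^2}$.

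Let $t_i$ be within $E_0$ of the threshold $\omega_i=\log(A_i/B_i)$. Here $A_i$ and $B_i$ are polynomials of this kind, evaluated at the given channels, where they are positive. For $e\in\{0,\dots,D\}^{m+1}$, define the polynomial

$$
F_e=\prod_{i=1}^{m+1}A_i^{e_i}B_i^{D-e_i}.
$$

There are $n_1=(D+1)^{m+1}$ indices $e$. Each $F_e$ has degree at most $2M(m+1)D$, and its coefficients are at most $W=2^{4M^2(m+1)D}$ in absolute value. The number $n_0$ of monomials of at most this degree satisfies

$$
n_0\le\big(2M(m+1)\big)^m(D+1)^m\le n_1/2.
$$

Siegel's lemma [19, Section 2.9] states that $n_0$ homogeneous linear equations in $n_1>n_0$ unknowns, with integer coefficients bounded by $W$, have a nonzero integer solution bounded by $(n_1W)^{n_0/(n_1-n_0)}$. It gives a polynomial identity $\sum_e\theta_eF_e=0$, with integers $|\theta_e|\le n_1W$ that are not all zero.

Evaluate this identity at the given channels. All $F_e$ are positive there, so at least two $\theta_e$ are nonzero. Among the indices with $\theta_e\ne0$, let $e$ and $e'$ give the largest and second largest values of $F_e$. The identity implies $1\le F_e/F_{e'}\le n_1^2W$.

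Put $c=e-e'$. Then $c\ne0$, $|c_i|\le D$, and

$$
\Big|\sum_ic_i\omega_i\Big|\le\log(n_1^2W)\le(m+1)D(2+4M^2).
$$

Replacing each $\omega_i$ by $t_i$ adds at most $(m+1)DE_0$, for a total of at most $E$. ∎

## Appendix C. Proof of Lemma 4

Put

$$
H=2(K+2)3^{K+1}r^2Q^{K+3},\qquad V=2^{r^2}(2H)^r.
$$

We use simultaneous approximation [20, Proposition 1.39]. Given $y\in\mathbb Q^r$ and rational $\eta\in(0,1)$, it finds in polynomial time an integer $1\le g\le2^{r(r+1)/4}\eta^{-r}$ and a vector $v\in\mathbb Z^r$ with $\|gy-v\|_\infty\le\eta$.

*Decomposition.* Following [14], start from $\rho_0=w$. While $\rho_{l-1}\ne0$, use bisection to approximate $\rho_{l-1}/\|\rho_{l-1}\|_\infty$ within $1/(2HV)$ by a short vector. Apply simultaneous approximation with $\eta=1/(2H)$. This gives an integer $1\le g_l\le V$ and a vector $v_l\in\mathbb Z^r$ with

$$
\Big\|g_l\frac{\rho_{l-1}}{\|\rho_{l-1}\|_\infty}-v_l\Big\|_\infty\le\frac1H.
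$$

Set $\mu_l=\|\rho_{l-1}\|_\infty/g_l$ and $\rho_l=\rho_{l-1}-\mu_lv_l$. Then $\|v_l\|_\infty\le g_l$ and $\|\rho_l\|_\infty\le\mu_l/H$.

Since $1/H<1$, zero coordinates stay zero and a coordinate of largest modulus becomes zero. The process therefore stops after $s\le r$ steps, with $w=\sum_l\mu_lv_l$. By induction on $l$, each $\mu_l$ is a linear form in $w$ with short coefficients. Moreover, $\mu_ig_i=\|\rho_{i-1}\|_\infty\le\|\rho_l\|_\infty$ for $i>l$, so

$$
\mu_ig_i\le\mu_l/H\qquad(i>l). \tag{11}
$$

The short integers $\mu'_l=20\,Q^{K+2}(HV)^{s-l}$ also satisfy (11).

*The grids.* Let $\Xi_l$ be the set of fractions with denominator at most $Q$ and absolute value at most $rQg_l$. Define

$$
\Lambda=\Big\{\sum_l\mu_l\xi_l:\xi_l\in\Xi_l\Big\},\qquad \Lambda'=\Big\{\sum_l\mu'_l\xi_l:\xi_l\in\Xi_l\Big\}.
$$

Call the $\xi_l$ the *digits* of an element, and let $\varphi$ match elements with equal digits. We show below that digits are unique.

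The number $(\sum_ic_iw_i)/c$ has digits $(\sum_ic_iv_{l,i})/c\in\Xi_l$. This proves (a), and it also gives $\varphi^{-1}(w_i)$.

For (b), let $\zeta_1,\dots,\zeta_s$ be the corresponding combinations of digits. Then $|\zeta_i|\le(K+2)3^{K+1}rQg_i$. If all $\zeta_i$ vanish, both sums vanish. Otherwise, let $\zeta_l$ be the first nonzero one. Its denominator is at most $Q^{K+2}$, so $|\zeta_l|\ge Q^{-(K+2)}$. By (11),

$$
\sum_{i>l}\mu_i|\zeta_i|\le(K+2)3^{K+1}r^2Q\,\frac{\mu_l}{H}=\tfrac12\mu_lQ^{-(K+2)}.
$$

The same estimate holds for $\mu'$. So both sums have the sign of $\zeta_l$, and the sum in $\Lambda'$ has absolute value at least $\frac12\mu'_sQ^{-(K+2)}=10$. This proves (b). Applied to a difference of two elements, the argument shows that digits are unique and that both grids are ordered lexicographically by their digits.

For (c), the elements of $\Lambda'$ are short by construction. To round $y$ down, choose the digits in order. At each stage, take the largest digit for which the sum does not exceed $y$ when all later digits take their minimum values. This requires the largest fraction with denominator at most $Q$ not exceeding a given short rational, which continued fractions provide in polynomial time [18, Section 5.1]. Rounding up is symmetric, and the digits give the image under $\varphi$. ∎
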